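\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\SW}{\mathit{HF}^{\mathrm{SW}}}
\newcommand{\upe}{\mathrm{e}}
\newcommand{\upi}{\mathrm{i}}
\newcommand{\sumbar}{\mathop{\overline{\sum}}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{Instanton and Seiberg--Witten Floer rings\\ of a surface times a circle}
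\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the local summands $H_r$ of the instanton Floer ring of $S^1\times\Sigma$, where $\Sigma$ is a closed surface of genus $g$ and $|r|<g$. Equivalently, these are the local summands of the quantum cohomology of the moduli space of rank $2$ bundles with fixed odd determinant. For $r\neq0$, we show that $H_r$ is isomorphic to the Seiberg--Witten Floer ring of the corresponding spin$^c$ structure, by an explicit change of variables involving elliptic integrals. The summand $H_0$ is described by the same formula, read as a regularized sum.

Mu\~noz conjectured that $H_r$ is the cohomology of $\Sym^{g-1-|r|}\Sigma$, and proved this additively. We show that it holds as a statement about rings if and only if $g\leq3|r|+3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed Riemann surface of genus $g\geq2$. Write $\HF$ for the instanton Floer ring of $S^1\times\Sigma$, with complex coefficients, for the $\mathrm{SO}(3)$-bundle with $w_2$ dual to $S^1$. By a theorem of Mu\~noz~\cite{MuQH}, this ring is isomorphic to the small quantum cohomology of the moduli space $N$ of stable rank $2$ bundles on $\Sigma$ with fixed determinant of odd degree.

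The structure of $\HF$ governs Donaldson invariants of $4$-manifolds containing $\Sigma$, and it underlies the excision theorem of Kronheimer--Mrowka~\cite{KM}. Mu\~noz~\cite{MuRing} gave a recursive presentation of $\HF$ and computed its spectrum, confirming a prediction of Bershadsky \emph{et al.}~\cite{BJSV}. This splits the ring into local factors,
\begin{equation}\label{eq-split}
\HF=\prod_{|r|\leq g-1}H_r .
\end{equation}

There are two natural candidates for $H_r$. The first is the cohomology of the symmetric product $\Sym^d\Sigma$, where $d=g-1-|r|$. Mu\~noz conjectured in~\cite{MuRing} that $H_r\simeq H^\bullet(\Sym^d\Sigma)$, and he later proved this at the level of representations of the mapping class group~\cite{MuAdj}. Belmans--Galkin--Mukhopadhyay~\cite{BGM} presented this additive statement as evidence for a decomposition of the derived category of $N$.

The second candidate, for $r\neq0$, is the Seiberg--Witten Floer ring $\SW_r$ of the spin$^c$ structure with $c_1=2r\,\mathrm{PD}[S^1]$. It is the one suggested by Witten's conjecture~\cite{Wi}. Mu\~noz--Wang~\cite{MW} computed $\SW_r$, and found it to be a deformation of $H^\bullet(\Sym^d\Sigma)$. Their relations bear no visible resemblance to the instanton relations. To our knowledge, it has remained open whether either candidate gives the ring structure of $H_r$.

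In this paper, we decide both questions. Let $\Lambda$ be the cohomology of the Jacobian of $\Sigma$, with theta class $\theta$. For $s\geq0$, we consider the functional on $\bbC[[q]]\otimes\Lambda$ given by
\begin{equation}\label{eq-intro}
L_s(f)=\res_q\int f\cdot\sumbar_{m\geq0}\bigl(-q^s\upe^{\theta/q}\bigr)^m
=\res_q\int\frac{f}{1+q^s\upe^{\theta/q}}\,,
\end{equation}
and we let $V_s$ be the quotient on which the pairing $L_s(ff')$ is perfect. The bar denotes a regularized sum in the sense of Bu~\cite{Bu}: the geometric series is summed before the residue is taken. When $s>0$, the terms of the series are, up to sign, the Seiberg--Witten invariants of $S^2\times\Sigma$, and $V_s\simeq\SW_s$. When $s=0$, the series diverges, and the regularization is needed.

Our first main result, Theorem~\ref{thm-main}, gives explicit ring isomorphisms
\[
H_r\simeq V_{|r|}\quad\text{for all }r,\qquad\text{and hence}\qquad H_r\simeq\SW_r\quad\text{for }r\neq0 .
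\]
They are equivariant for the mapping class group, and the substitution defining them does not depend on $g$. The Seiberg--Witten point class $q$ becomes the nome of an elliptic curve, and the instanton point class becomes a modular function of $q$.

Our second main result, Theorem~\ref{thm-sym}, states that
\[
H_r\simeq H^\bullet(\Sym^{g-1-|r|}\Sigma)\ \text{ as $\bbZ/2$-graded algebras}
\quad\Longleftrightarrow\quad g\leq3|r|+3 .
\]
Thus the multiplicative form of Mu\~noz's conjecture is true for $g\leq3$, and false for every $g\geq4$. We also obtain the Jordan form of quantum multiplication by $c_1(N)$.

Our proofs start from the presentations in~\cite{MuRing,MW}, and use no further gauge theory. We solve Mu\~noz's recursion by a generating function, as Zagier~\cite{Za} did for ordinary cohomology. If the odd classes are set to zero, the recursion is that of the Stieltjes--Carlitz polynomials, whose relation to elliptic functions is classical~\cite{Ca}. In physics, a modular change of variables between the two gauge theories appears in the work of Moore--Witten~\cite{MoW}, and Lozano--Mari\~no~\cite{LM} applied their method to $S^2\times\Sigma$. The new step here is a divisibility property of the instanton relations, Proposition~\ref{prop-div}.

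We do not know a geometric construction of the isomorphisms. It would also be interesting to decide whether $V_0$ is a Seiberg--Witten Floer ring of the torsion spin$^c$ structure, with coefficients in a local system of holonomy $-1$.

The known descriptions of the three rings are recalled in \S\ref{sect-bg}, and the rings $V_s$ are introduced in \S\ref{sect-model}. In \S\ref{sect-main}, we state the comparison theorem, draw its consequences, and check it in genus $3$. Symmetric products are treated in \S\ref{sect-sym}. Appendix~\ref{sect-ell} collects facts on elliptic functions, and Appendix~\ref{sect-proof} contains the proof of the comparison theorem.

\section{Background material}\label{sect-bg}

All algebras are over $\bbC$. They are $\bbZ/2$-graded and supercommutative, and homomorphisms preserve parity. We write $G=\mathrm{Sp}(2g,\bbC)$. The mapping class group acts on the rings below through the Zariski dense subgroup $\mathrm{Sp}(2g,\bbZ)$, and the words `invariant' and `equivariant' refer to $G$.

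\subsection{The instanton Floer ring}

We use the $\bbZ/4$-graded version of $\HF$, as in~\cite{MuRing}. It contains even classes $\alpha,\beta$, associated with $\Sigma$ and with a point. It also contains odd classes $\psi_1,\dotsc,\psi_{2g}$, associated with a symplectic basis of $H_1(\Sigma)$. Write
\[
\bbB=\bbC[\alpha,\beta]\otimes{\textstyle\bigwedge}(\psi_1,\dotsc,\psi_{2g}),\qquad
\gamma=-2\sum_{j=1}^g\psi_j\psi_{j+g}\,,
\]
so that $\bbB^G=\bbC[\alpha,\beta,\gamma]/(\gamma^{g+1})$. Define $\zeta_n\in\bbB^G$ by $\zeta_0=1$, by $\zeta_n=0$ for $n<0$, and by
\begin{equation}\label{eq-rec}
\zeta_{n+1}=\alpha\zeta_n+n^2\bigl(\beta+(-1)^n8\bigr)\zeta_{n-1}+2n(n-1)\gamma\zeta_{n-2}\qquad(n\geq0).
\end{equation}

\begin{theorem}[Mu\~noz~\cite{MuRing}]\label{thm-munoz}
The map $\bbB\to\HF$ is surjective. Its kernel $I$ is stable under $G$, and $I^G$ is the ideal of $\bbB^G$ generated by $\zeta_g,\zeta_{g+1},\zeta_{g+2}$. Moreover,
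\[
\dim\HF=\dim H^\bullet(N)=g\cdot4^{g-1}.
\]
\end{theorem}

Mu\~noz writes the relations as triples $(R^1_n,R^2_n,R^3_n)$. One has $\zeta_n=R^1_n$, and \eqref{eq-rec} results from eliminating the other two entries.

For an integer $r$ with $|r|\leq g-1$, put
\[
\alpha_r=\begin{cases}4r,&r\text{ odd},\\ 4r\upi,&r\text{ even},\end{cases}
\]
and let $H_r\subset\HF$ be the generalized $\alpha_r$-eigenspace of multiplication by $\alpha$. These are the factors in~\eqref{eq-split}. Under the isomorphism of~\cite{MuQH} with the quantum cohomology of $N$, the class $\alpha$ corresponds to a non-zero multiple of $c_1(N)$.

\subsection{Symmetric products}\label{sect-bg-sym}

Let $\Lambda$ be the exterior algebra on $\xi_1,\dotsc,\xi_{2g}$, and let $\theta=\sum_{j=1}^g\xi_j\xi_{j+g}$. Let $\int\colon\Lambda\to\bbC$ vanish below the top degree, with $\int\theta^g=g!$. We have the Lefschetz decomposition
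\begin{equation}\label{eq-lef}
\Lambda=\bigoplus_{l=0}^gP^l\otimes\bbC[\theta]/(\theta^{g-l+1}).
\end{equation}
The primitive parts $P^l\subset\Lambda^l$ are pairwise non-isomorphic irreducible $G$-modules. The summands of~\eqref{eq-lef} are orthogonal under $\int$, and the form $(p,p')=\int pp'\theta^{g-l}$ on $P^l$ is non-degenerate.

Set $\bbA=\bbC[[q]]\otimes\Lambda$, with $\deg q=2$ and $\deg\xi_j=1$. By a \emph{functional}, we mean an invariant linear map $L\colon\bbA\to\bbC$ that vanishes on $q^n\bbA$ for some $n$. Define
\[
\rad L=\{f\in\bbA\mid L(fh)=0\text{ for all }h\in\bbA\},\qquad\bbA(L)=\bbA/\rad L .
\]
If $L\neq0$, then $\bbA(L)$ is a finite-dimensional local algebra with a $G$-action. It has a decreasing filtration, where $F^n$ is the image of the part of $\bbA$ of degree at least $n$.

For integers $s,m\geq0$, write
\[
X_s=q^s\upe^{\theta/q}\in\bbA[q^{-1}],\qquad L_{s,m}(f)=\res_q\int f\,X_s^m ,
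\]
where $\res_q$ is the coefficient of $q^{-1}$. Explicitly, for $\phi\in\Lambda$,
\begin{equation}\label{eq-lsm}
L_{s,m}(q^a\phi)=\int\phi\cdot\frac{(m\theta)^{a+sm+1}}{(a+sm+1)!}\,.
\end{equation}
Thus $L_{s,0}=0$. The functional $L_{s,m}$ is supported in degree $2(g-1-sm)$, and
\begin{equation}\label{eq-lsm-values}
L_{s,m}(q^a\theta^b)=\frac{g!}{(g-b)!}\,m^{g-b}\qquad\text{if }a+b=g-1-sm .
\end{equation}

From now on, $0\leq s\leq g-1$ and $d=g-1-s$.

By Macdonald~\cite{Ma}, the ring $H^\bullet(\Sym^d\Sigma)$ is generated by the pullback of $\Lambda$ from the Jacobian, together with the class $\eta$ of the divisor $\Sym^{d-1}\Sigma$. By Poincar\'e's formula, $\eta^a$ pushes forward to $\theta^{a+s+1}/(a+s+1)!$. Hence, sending $q$ to $\eta$ gives
\begin{equation}\label{eq-mac}
\bbA(L_{s,1})\simeq H^\bullet(\Sym^d\Sigma).
\end{equation}
Macdonald also showed that there are no relations in degrees at most $d$, and that
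\[
\dim H^\bullet(\Sym^d\Sigma)=\sum_{l\leq d}\binom{2g}{l}(d-l+1).
\]
Therefore
\begin{equation}\label{eq-count}
\sum_{|r|\leq g-1}\dim H^\bullet(\Sym^{g-1-|r|}\Sigma)=\sum_{l<g}\binom{2g}{l}(g-l)^2=g\cdot4^{g-1}.
\end{equation}

\subsection{The Seiberg--Witten Floer rings}

Charge conjugation identifies $\SW_{-r}$ with $\SW_r$, so it suffices to describe the ring for positive $r$.

\begin{theorem}[Mu\~noz--Wang~\cite{MW}]\label{thm-mw}
For $0<s\leq g-1$, the relative invariants of $D^2\times\Sigma$ induce an equivariant ring isomorphism
\[
\bbA\Bigl(\sum_{m\geq1}L_{s,m}\Bigr)\simeq\SW_s ,
\]
where $q$ corresponds to the point class, and the $\xi_j$ to a symplectic basis of $H_1(\Sigma)$.
\end{theorem}

In their formulation, the relative invariants generate $\SW_s$. The Floer pairing is the sum of the Seiberg--Witten invariants of $S^2\times\Sigma$ over all spin$^c$ structures extending the given one, and these invariants are the numbers~\eqref{eq-lsm-values}.

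\section{The model rings}\label{sect-model}

The element $1+X_s$ is invertible in $\bbA[q^{-1}]$, since it differs from $1+q^s\neq0$ by a nilpotent element.

\begin{definition}
Define the functional $L_s$ and the ring $V_s$ by
\[
L_s(f)=\res_q\int\frac{f}{1+X_s}\,,\qquad V_s=\bbA(L_s).
\]
\end{definition}

\begin{lemma}\label{lem-pos}
Let $s>0$. Then $V_s\simeq\SW_s$ equivariantly, and there is a surjection $\gr V_s\to H^\bullet(\Sym^d\Sigma)$ sending $q$ to $\eta$ and $\xi_j$ to $\xi_j$.
\end{lemma}

\begin{proof}
Since $X_s^m\in q^{sm-g}\bbA$, the geometric series converges $q$-adically, and
\begin{equation}\label{eq-ls}
L_s=\sum_{m\geq1}(-1)^mL_{s,m}\,.
\end{equation}
Choose $c\in\bbC$ with $c^{2s}=-1$. The automorphism $q\mapsto c^2q$, $\xi_j\mapsto c\xi_j$ multiplies $L_{s,m}$ by $c^{2g-2}(-1)^m$. The first claim now follows from Theorem~\ref{thm-mw}.

By~\eqref{eq-ls}, $L_s$ vanishes in degrees above $2d$, and equals $-L_{s,1}$ in degree $2d$. Let $f\in\rad L_s$. Pairing with elements of complementary degree shows that the lowest homogeneous part of $f$ lies in $\rad L_{s,1}$. With~\eqref{eq-mac}, this gives the second claim.
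\end{proof}

For $s=0$, expand $1/(1+\upe^y)=\sum_nc_ny^n=\frac12-\frac14y+\frac1{48}y^3-\dotsb$. Then
\begin{equation}\label{eq-l0}
L_0(q^a\phi)=c_{a+1}\int\phi\,\theta^{a+1}.
\end{equation}
This is supported in degree $2g-2$, so $V_0$ is graded. The partial fraction expansion of $1/(1+\upe^y)$ gives
\begin{equation}\label{eq-cn}
c_n=\sum_{\nu\in2\bbZ+1}(\pi\upi\nu)^{-n-1}\qquad(n\geq1).
\end{equation}
In particular, for $n\geq1$, we have $c_n\neq0$ exactly when $n$ is odd.

\begin{lemma}\label{lem-zero}
Let $d=g-1$. Then $V_0$ and $H^\bullet(\Sym^d\Sigma)$ have the same dimension in each degree. For $e\leq d$, the map $\theta^{d-e}\colon V_0^e\to V_0^{2d-e}$ is bijective.
\end{lemma}

\begin{proof}
Fix $e\leq d$, and consider the form $L_0(ff'\theta^{d-e})$ on
\[
\bbA^e=\bigoplus_{l+2n=e}\ \bigoplus_{i=0}^nP^l\,q^i\theta^{n-i}.
\]
Different values of $l$ are orthogonal. By~\eqref{eq-l0}, the value of the form on $pq^i\theta^{n-i}$ and $p'q^j\theta^{n-j}$ is $c_{i+j+1}\cdot(p,p')$.

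By~\eqref{eq-cn}, rescaling rows and columns turns the matrix $(c_{i+j+1})_{0\leq i,j\leq n}$ into $(\sum_\nu\nu^{-i-j-2})$. The latter is positive definite, since a non-zero polynomial cannot vanish at all the points $1/\nu$. So the form is non-degenerate.

It follows that $V_0^e=\bbA^e$, and that $\theta^{d-e}$ is injective on it. We also have $H^e(\Sym^d\Sigma)=\bbA^e$. In both rings, degree $2d-e$ is dual to degree $e$, and both claims follow.
\end{proof}

\section{Comparing the Floer rings}\label{sect-main}

\subsection{The main results}

Let $k,k'$ be the elliptic modulus and complementary modulus, and let $K,E$ be the complete elliptic integrals. We regard $k^2,k',K,E$ as convergent power series in the nome $q$. They begin as follows:
\begin{equation}\label{eq-exp}
\begin{aligned}
k^2&=16q+O(q^2),& k'&=1-8q+O(q^2),\\
K&=\tfrac{\pi}{2}\bigl(1+4q+O(q^2)\bigr),\qquad& K-E&=4\pi q+O(q^2).
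\end{aligned}
\end{equation}

\begin{definition}\label{def-kappa}
Let $|r|\leq g-1$ and $s=|r|$. Put $\ell_0=\pm4$ if $r$ is odd, and $\ell_0=\pm4\upi$ if $r$ is even, with the sign $+$ exactly when $r\geq0$. Thus $\alpha_r=s\ell_0$.

Let $\ell=\ell_0/k'$, and choose a square root $\rho\in\bbC[[q]]$ of the unit $-\ell^3k^2K/(4\pi q)$. Define an equivariant homomorphism $\kappa_r\colon\bbB\to\bbA$ by
\begin{equation}\label{eq-kappa}
\alpha\mapsto\ell\Bigl(\frac{\pi s}{2K}+\frac{K-E}{\pi q}\,\theta\Bigr),\qquad
\beta\mapsto(-1)^r\,8\,\frac{1+k^2}{1-k^2}\,,\qquad
\psi_j\mapsto\rho\,\xi_j\,.
\end{equation}
\end{definition}

With this definition,
\begin{equation}\label{eq-kappa-gamma}
\kappa_r(\gamma)=\frac{\ell^3k^2K}{2\pi q}\,\theta .
\end{equation}
Modulo terms of degree at least $4$, the expansions~\eqref{eq-exp} give
\begin{equation}\label{eq-leading}
\kappa_r(\alpha)\equiv\alpha_r+4\ell_0(sq+\theta),\quad
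\kappa_r(\beta)\equiv(-1)^r(8+256q),\quad
\kappa_r(\gamma)\equiv4\ell_0^3\theta .
\end{equation}

\begin{theorem}\label{thm-main}
For each $r$ with $|r|\leq g-1$, the map $\kappa_r$ induces an equivariant ring isomorphism $H_r\simeq V_{|r|}$. Consequently,
\[
\HF\simeq V_0\times\prod_{0<|r|\leq g-1}\SW_r .
\]
Moreover, for $s>0$, the surjection $\gr V_s\to H^\bullet(\Sym^d\Sigma)$ is bijective.
\end{theorem}

The proof occupies Appendix~\ref{sect-proof}, and its idea is the following. After the substitution~\eqref{eq-kappa}, the relation $\zeta_n$ becomes the residue at $w=1$ of a differential form on $\bbC^\times$. The dilation $w\mapsto qw$ multiplies this form by $-X_s$. Its residues at the points $w=q^m$ therefore make up the geometric series in~\eqref{eq-intro}. When $n\geq g$, the regularized sum of these residues is a contour integral with no pole at $q=0$, so $\kappa_r(\zeta_n)$ lies in $\rad L_s$.

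\subsection{Jordan forms}

\begin{corollary}\label{cor-jordan}
Let $|r|\leq g-1$ and $d=g-1-|r|$.
\begin{enumerate}
\item[\textup{(i)}] Multiplication by $\alpha-\alpha_r$ on $H_r$ has the same Jordan type as multiplication by an ample class on $H^\bullet(\Sym^d\Sigma)$. In particular, the minimal polynomial of $\alpha$ on $\HF$ is $\prod_r(x-\alpha_r)^{g-|r|}$.
\item[\textup{(ii)}] The least $n$ such that $(\beta-(-1)^r8)^n=0$ in $H_r$ is $g-|r|$, unless $r=0$ and $g$ is even. In that case, it is $g-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
We work in $V_s$, where $s=|r|$.

By~\eqref{eq-leading}, the operator $\alpha-\alpha_r$ sends $F^n$ to $F^{n+2}$, and it acts on $\gr V_s$ as a non-zero multiple of $sq+\theta$. This class has the hard Lefschetz property. For $s=0$, this is Lemma~\ref{lem-zero}. For $s>0$, it holds because $\eta$ is ample and $\theta$ is nef on $\Sym^d\Sigma$.

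Hence, up to reindexing, $F$ is the monodromy filtration of $\alpha-\alpha_r$. The Jordan type is then determined by the graded dimensions of $\gr V_s$, which are the Betti numbers of $\Sym^d\Sigma$. This proves (i).

For (ii), the class $\beta-(-1)^r8$ is a unit times $q$, and $q^{d+1}=0$ in $V_s$. If $s>0$, then $L_s(q^d)=-1$. If $s=0$, then $L_0(q^a\theta^{g-1-a})=g!\,c_{a+1}$, which is non-zero exactly for even $a$. Thus $q^{g-1}=0$ in $V_0$ exactly when $g$ is even, and in that case $q^{g-2}\neq0$.
\end{proof}

Taking the maximum over $r$ in (ii), we find that $\beta^2-64$ has nilpotency order $2\lceil g/2\rceil-1$ on $\HF$. This agrees with the theorem of Chen--Scaduto~\cite{CS}. From the present point of view, the dependence on the parity of $g$ comes from the vanishing of the even Taylor coefficients of $\tanh$.

\subsection{Results for genus 3}

As a check, we verify the relations directly when $g=3$. We have $\zeta_2=\alpha^2+\beta-8$, and $I^G$ is generated by
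\begin{equation}\label{eq-g3}
\alpha\zeta_2+4(\beta+8)\alpha+4\gamma,\qquad 9(\beta-8)\zeta_2+12\alpha\gamma,\qquad\gamma\zeta_2\,.
\end{equation}

In $V_1$, we have $q^2=0$ and $\theta=3q$. So $\kappa_1$ gives
\[
\alpha=4+64q,\qquad\beta=-8-256q,\qquad\gamma=768q,\qquad\zeta_2=256q .
\]
The elements~\eqref{eq-g3} become $(1024-4096+3072)q$, $(-36864+36864)q$ and $0$.

In $V_0$, everything of degree above $4$ vanishes. Also $L_0(\theta^2)=-\frac32$, $L_0(q\theta)=0$ and $L_0(q^2)=\frac18$, so that $q\theta=0$ and $\theta^2=-12q^2$. Then $\kappa_0$ gives
\[
\alpha=16\upi\theta,\qquad\beta=8+256q+O(q^2),\qquad\gamma=-256\upi\theta .
\]
The elements~\eqref{eq-g3} become $64\alpha+4\gamma$, $9\cdot2^{16}q^2+12\cdot2^{12}\theta^2$ and $0$, all of which vanish.

\section{Results for symmetric products}\label{sect-sym}

We now determine when the summands are ordinary cohomology rings.

\begin{theorem}\label{thm-sym}
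Let $|r|\leq g-1$.
\begin{enumerate}
\item[\textup{(i)}] If $g\leq3|r|+3$, there is an equivariant algebra isomorphism
\[
H_r\simeq H^\bullet(\Sym^{g-1-|r|}\Sigma).
\]
\item[\textup{(ii)}] If $g>3|r|+3$, these two $\bbZ/2$-graded algebras are not isomorphic, even if the $G$-actions are ignored.
\end{enumerate}
In particular, $\HF\simeq\prod_rH^\bullet(\Sym^{g-1-|r|}\Sigma)$ if and only if $g\leq3$.
\end{theorem}

The last statement follows from the others, since the factor with $r=0$ is the unique local factor of largest dimension on each side. By Theorem~\ref{thm-main}, we may replace $H_r$ by $V_s$. The condition $g\leq3s+3$ then reads $d\leq2s+2$.

\subsection{The summands with $r\neq0$}

Let $\Delta=\frac12\sum_j\xi_j\,\partial/\partial\xi_j$. This is an even derivation of $\bbA$, with $\Delta\theta=\theta$. For $e\geq1$, let $\mathcal D_e$ be the space of operators
\[
D=A\,\partial_q+B\,\Delta+C ,
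\]
where $A,B,C$ are homogeneous polynomials in $q,\theta$ of polynomial degrees $e+1,e,e$, respectively. These operators are equivariant, and they raise the degree by $2e$.

A functional $M$ supported in degree $2(d-e)$ is determined by its values on invariants. We record these as a function $\mu_M$ on $\{0,\dotsc,d-e\}$, by writing
\[
M(q^{d-e-b}\theta^b)=\frac{g!}{(g-b)!}\,\mu_M(b).
\]

\begin{lemma}\label{lem-tangent}
Let $1\leq e\leq d$. Then $M=L_{s,1}\circ D$ for some $D\in\mathcal D_e$ if and only if $\mu_M$ is the restriction of a polynomial of degree at most $e+2$.
\end{lemma}

\begin{proof}
Write $[x]_j=x(x-1)\dotsm(x-j+1)$. By~\eqref{eq-lsm-values}, the operators spanning $\mathcal D_e$ give the following functions of $b$:
\begin{alignat*}{2}
q^{e-j}\theta^j&\longmapsto[g-b]_j&&(0\leq j\leq e),\\
q^{e-j}\theta^j\Delta&\longmapsto b\,[g-b]_j&&(0\leq j\leq e),\\
q^{e+1-j}\theta^j\partial_q&\longmapsto(d-e-b)\,[g-b]_j\qquad&&(0\leq j\leq e+1).
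\end{alignat*}
These polynomials have degree at most $e+2$, and every degree from $0$ to $e+2$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sym} for $s>0$]
For (i), assume that $d\leq2s+2$. Consider a functional of the form
\[
M=L_{s,1}+M_e+(\text{terms supported in degrees below }2(d-e)),
\]
where $M_e$ is supported in degree $2(d-e)$, and $e\geq s$. By~\eqref{eq-ls}, $-L_s$ has this form with $e=s$. If $e>d$, then $M=L_{s,1}$.

Otherwise, $\mu_{M_e}$ is defined on $d-e+1\leq e+3$ points. By Lagrange interpolation and Lemma~\ref{lem-tangent}, we can write $M_e=L_{s,1}\circ(\delta+C)$, where $\delta+C\in\mathcal D_e$ and $\delta$ is a derivation. Put
\[
M'(f)=M\bigl((1-C)\,\upe^{-\delta}f\bigr).
\]
Here $\upe^{-\delta}$ is an equivariant automorphism of $\bbA$, and $1-C$ is an invariant unit. So $\bbA(M')\simeq\bbA(M)$ equivariantly. Also, $M'$ has the form above with $e+1$ in place of $e$. After finitely many steps we reach $L_{s,1}$, and (i) follows from~\eqref{eq-mac}.

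For (ii), assume that $d\geq2s+3$, and suppose that $V_s\simeq H^\bullet(\Sym^d\Sigma)$.

The filtration $F$ on an algebra $\bbA(L)$ is intrinsic. Indeed, give weight $1$ to odd elements, and weight $2$ to even elements of the maximal ideal. Then $F^n$ is spanned by the products of total weight at least $n$. So the isomorphism preserves $F$.

The grading of $H^\bullet(\Sym^d\Sigma)$ therefore gives an even derivation $\bar T$ of $V_s$ that preserves $F$ and acts on $F^n/F^{n+1}$ by $n/2$. These properties survive averaging over a maximal compact subgroup of $G$, so we may assume that $\bar T$ is equivariant.

We lift $\bar T(q)$ and the $\bar T(\xi_j)$ equivariantly to $\bbA$. By~\eqref{eq-lef}, every equivariant map $P^1\to\bbA$ is multiplication by an invariant. Hence $\bar T$ is induced by a derivation
\[
T=\tfrac12\deg+A\,\partial_q+B\,\Delta
\]
of $\bbA$, where $A,B$ are invariants whose terms have degrees at least $4$ and $2$, respectively.

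The functional $L_s\circ T$ factors through $V_s$. The pairing on $V_s$ is perfect and invariant, so there is an invariant $C\in\bbA$ with
\begin{equation}\label{eq-euler}
L_s(Tf)=L_s(Cf)\qquad\text{for all }f\in\bbA .
\end{equation}
Taking $f=q^d$ shows that the constant term of $C$ is $d$.

Let $D\in\mathcal D_s$ be the part of $A\,\partial_q+B\,\Delta-C$ that raises the degree by $2s$. Take $f$ of degree $2(d-s)$ in~\eqref{eq-euler}. By~\eqref{eq-ls}, $L_s$ vanishes in all degrees above $2(d-s)$ other than $2d$. We obtain
\[
-s\,L_{s,2}(f)=L_{s,1}(Df).
\]
By Lemma~\ref{lem-tangent} and~\eqref{eq-lsm-values}, the function $b\mapsto2^{g-b}$ on $\{0,\dotsc,d-s\}$ is then a polynomial of degree at most $s+2$. But $d-s\geq s+3$, and the finite difference of order $s+3$ of this function is non-zero. This is a contradiction.
\end{proof}

\subsection{The summand with $r=0$}

\begin{proof}[Proof of Theorem~\ref{thm-sym} for $s=0$]
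By~\eqref{eq-lsm}, for $\phi\in\Lambda$, we have
\begin{equation}\label{eq-shift}
L_{0,1}\bigl((q-\tfrac12\theta)^a\phi\bigr)=b_a\int\phi\,\theta^{a+1},\qquad
b_a=\sum_{j=0}^a\binom aj\frac{(-1/2)^{a-j}}{(j+1)!}\,.
\end{equation}
The first values are $b_0=1$, $b_1=0$, $b_2=-\frac1{12}$ and $b_3=\frac1{24}$. Thus $b_a=-4c_{a+1}$ for $a\leq2$.

If $g\leq3$, then $\theta^4=0$. By~\eqref{eq-l0}, the automorphism $q\mapsto q-\frac12\theta$ pulls $L_{0,1}$ back to $-4L_0$. This proves (i).

Now let $g\geq4$, and suppose that $V_0\simeq H^\bullet:=H^\bullet(\Sym^{g-1}\Sigma)$. The isomorphism preserves $F$, and both algebras are graded, so we may take it to be graded.

By~\eqref{eq-l0}, $L_0$ vanishes on $q^a\Lambda$ for odd $a$. So $q\mapsto-q$, $\xi_j\mapsto\xi_j$ defines an automorphism of $V_0$. Hence $H^\bullet$ has a graded automorphism $\sigma$ that is the identity on $H^1$ and acts by $-1$ on $H^2/(H^1\cdot H^1)$. Write $\sigma(\eta)=\omega-\eta$, with $\omega\in\Lambda^2$.

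Since $\sigma$ fixes the non-zero top class $\theta^{g-1}$, it preserves the integral. Applying this to $\eta\phi$ gives
\[
\int\theta^2\phi=\int\theta\omega\phi\qquad\text{for all }\phi\in\Lambda^{2g-4}.
\]
Thus $\theta\omega=\theta^2$. Multiplication by $\theta$ is injective on $\Lambda^2$, so $\omega=\theta$.

It follows that $\sigma$ changes the sign of $(\eta-\frac12\theta)^3\theta^{g-4}$, whose integral must then vanish. But by~\eqref{eq-shift}, this integral is $g!/24$. This contradiction proves (ii).
\end{proof}

\appendix

\section{Elliptic functions}\label{sect-ell}

The facts below are standard; see~\cite[Chapter~XXII]{WW}. Let $q=\upe^{-\pi K'/K}$ be small and positive, and write
\[
v=\frac{\pi u}{2K}\,,\qquad w=\upe^{\upi v}.
\]
The Jacobi functions $\sn u,\cn u,\dn u$ are meromorphic functions of $w\in\bbC^\times$. The shifts of $u$ by $2K$ and $2\upi K'$ become $w\mapsto-w$ and $w\mapsto qw$, and they act as follows:
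\begin{equation}\label{eq-periods}
\begin{aligned}
w\mapsto-w&:\quad(\sn,\cn,\dn)\mapsto(-\sn,-\cn,\dn),\\
w\mapsto qw&:\quad(\sn,\cn,\dn)\mapsto(\sn,-\cn,-\dn).
\end{aligned}
\end{equation}
The zeros of $\sn$ are the points $w\in\pm q^{\bbZ}$. All three functions have simple poles where $w^2\in q^{2\bbZ+1}$, and no other poles.

Define a meromorphic function on $\bbC^\times$ by
\[
Z(w)=\sum_{j\geq0}\Bigl(\frac{q^{2j+1}w^2}{1-q^{2j+1}w^2}-\frac{q^{2j+1}w^{-2}}{1-q^{2j+1}w^{-2}}\Bigr).
\]
Its poles are simple, and they are those of $\sn$. Telescoping gives
\begin{equation}\label{eq-z}
Z(-w)=Z(w),\qquad Z(qw)=Z(w)+1 .
\end{equation}
Near $|w|=1$, we have $Z=2\upi\sum_{n\geq1}q^n\sin(2nv)/(1-q^{2n})$. The Fourier series of Jacobi's zeta function therefore reads
\begin{equation}\label{eq-int-sn}
k^2K\int_0^u\sn^2=(K-E)\,u+\pi\upi\,Z(w).
\end{equation}

Finally, we have the Fourier series
\begin{gather*}
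\sn u=\frac{2\pi q^{1/2}}{kK}\sum_{n\geq0}\frac{q^n\sin(2n+1)v}{1-q^{2n+1}}\,,\qquad
\cn u=\frac{2\pi q^{1/2}}{kK}\sum_{n\geq0}\frac{q^n\cos(2n+1)v}{1+q^{2n+1}}\,,\\
\dn u=\frac{\pi}{2K}+\frac{2\pi}{K}\sum_{n\geq1}\frac{q^n\cos2nv}{1+q^{2n}}\,.
\end{gather*}
They converge for $|q|<|w|^2<|q|^{-1}$, and $q^{1/2}/k$ is a convergent power series in $q$ with constant term $1/4$. Together with the definition of $Z$, this gives the following.

\begin{lemma}\label{lem-holo}
The functions $\sn,\cn,\dn$ and $Z/q$ extend holomorphically in $(q,w)$ to a neighbourhood of $\{0\}\times\{|w|=2\}$. At $q=0$, we have $\sn=(w-w^{-1})/2\upi$, which has no zeros on $|w|=2$.
\end{lemma}

\section{Proof of Theorem~\ref{thm-main}}\label{sect-proof}

\subsection{A generating function for the relations}

For $\epsilon=\pm1$, define formal power series in $t$ by
\[
R_\epsilon=\sqrt{1-(\beta-8\epsilon)t^2}\,,\qquad
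\varphi=\int_0^t\frac{\alpha+2\gamma t^2}{R_{1}R_{-1}}\,dt .
\]

\begin{lemma}\label{lem-gen}
For $n\geq0$, the coefficient of $t^n$ in $\upe^{\varphi}/R_{(-1)^n}$ is $\zeta_n/n!$.
\end{lemma}

\begin{proof}
Let $S_1$ and $S_{-1}$ be the even and odd parts of $\sum_n\zeta_nt^n/n!$. Multiply~\eqref{eq-rec} by $t^n/n!$, and sum over the $n$ with $(-1)^{n+1}=\epsilon$. This gives
\[
S_\epsilon'=(\alpha+2\gamma t^2)\,S_{-\epsilon}+(\beta-8\epsilon)\,t\,(tS_\epsilon)' .
\]
Equivalently, $R_\epsilon\,(R_\epsilon S_\epsilon)'=(\alpha+2\gamma t^2)\,S_{-\epsilon}$, that is,
\[
(R_\epsilon S_\epsilon)'=\varphi'\cdot R_{-\epsilon}S_{-\epsilon}\,.
\]
Adding the two equations, and comparing constant terms, we get $R_1S_1+R_{-1}S_{-1}=\upe^\varphi$. As the $R_\epsilon$ are even in $t$, the two summands are the even and odd parts of $\upe^\varphi$. The lemma follows.
\end{proof}

\subsection{Divisibility of the relations}

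\begin{proposition}\label{prop-div}
Let $s=|r|$ and $n\geq g$. Then there exists $J_n\in\bbA$ such that
\[
\kappa_r(\zeta_n)=(1+X_s)\,J_n\qquad\text{in }\bbA[q^{-1}].
\]
In particular, $\kappa_r(\zeta_n)\in\rad L_s$.
\end{proposition}

\begin{proof}
The series in~\eqref{eq-kappa} converge near $q=0$. We evaluate them at a small real $q>0$, and we write $\alpha,\beta,\gamma$ for their images under $\kappa_r$. These are now elements of the finite-dimensional algebra $\bbC[\theta]/(\theta^{g+1})$.

Put $\epsilon=(-1)^r$ and $\lambda=-\upi\ell$. Since $\ell_0^2=-16\epsilon$, we have
\[
\lambda^2=\frac{16\epsilon}{1-k^2}=\beta+8\epsilon,\qquad k^2\lambda^2=\beta-8\epsilon .
\]
Substitute $t=\lambda^{-1}\sn u$. Then
\[
R_{-\epsilon}=\cn u,\qquad R_\epsilon=\dn u,\qquad dt=\lambda^{-1}\cn u\dn u\,du .
\]
By~\eqref{eq-kappa} and~\eqref{eq-kappa-gamma},
\[
\frac\alpha\lambda=\upi\Bigl(\frac{\pi s}{2K}+\frac{K-E}{\pi q}\,\theta\Bigr),\qquad
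\frac{2\gamma}{\lambda^3}=-\frac{\upi k^2K}{\pi q}\,\theta .
\]
Using~\eqref{eq-int-sn}, we find that the terms containing $K-E$ cancel in $\varphi$:
\[
\varphi=\frac\alpha\lambda\,u+\frac{2\gamma}{\lambda^3}\int_0^u\sn^2=\upi sv+\frac{\theta}{q}\,Z(w).
\]

Let $h=\cn$ if $n\equiv r\pmod2$, and $h=\dn$ otherwise. Lemma~\ref{lem-gen} now gives
\begin{equation}\label{eq-omega}
\kappa_r(\zeta_n)=n!\,\lambda^n\res_{w=1}\Omega,\qquad
\Omega=w^s\,\upe^{\theta Z(w)/q}\,\frac{h(u)}{\sn^{n+1}u}\cdot\frac{2K}{\pi\upi}\,\frac{dw}{w}\,.
\end{equation}
This $\Omega$ is a meromorphic $1$-form on $\bbC^\times$ with values in $\bbC[\theta]/(\theta^{g+1})$. It has three properties.
\begin{enumerate}
\item[(a)] It is invariant under $w\mapsto-w$. Indeed, by~\eqref{eq-periods}, the function $h/\sn^{n+1}$ is multiplied by $(-1)^r$ in both cases, and so is $w^s$.
\item[(b)] Its pullback under $w\mapsto qw$ is $-X_s\,\Omega$. Indeed, $h/\sn^{n+1}$ changes sign, and by~\eqref{eq-z}, the factor $w^s\upe^{\theta Z/q}$ is multiplied by $q^s\upe^{\theta/q}$.
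\item[(c)] Its poles lie in $\pm q^{\bbZ}$. Indeed, the only other candidates are the poles of $\sn$. There, $\upe^{\theta Z/q}$ has a pole of order at most $g$, because $\theta^{g+1}=0$, while $h/\sn^{n+1}$ has a zero of order $n\geq g$.
\end{enumerate}

Define
\[
Y(q)=\frac1{2\pi\upi}\oint_{|w|=2}\Omega .
\]
By (b), the corresponding integral over $|w|=2q$ is $-X_sY$. By (c), the only possible poles in the annulus $2q\leq|w|\leq2$ are $w=\pm1$, and by (a), their residues are equal. The residue theorem gives
\[
(1+X_s)\,Y=2\res_{w=1}\Omega .
\]

By Lemma~\ref{lem-holo}, $Y$ extends holomorphically to $q=0$. So $J_n=\frac12\,n!\,\lambda^nY$ defines an element of $\bbA$. By~\eqref{eq-omega}, the required identity holds for all small $q>0$. Both sides are meromorphic at $q=0$, so it also holds for their Laurent series.

Finally, for any $f\in\bbA$, we have $L_s(\kappa_r(\zeta_n)f)=\res_q\int J_nf=0$.
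\end{proof}

\subsection{Counting dimensions}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $s=|r|$, and let $\bar\kappa_r\colon\bbB\to V_s$ be induced by $\kappa_r$.

First, $\bar\kappa_r$ is surjective. Indeed, $q$ is nilpotent in $V_s$, and $\kappa_r(\beta)-(-1)^r8$ is a power series in $q$ with a simple zero. So the image contains every power series in $q$, including $\rho^{-1}$. It then contains the $\xi_j$ as well.

Next, $\bar\kappa_r(I)=0$. The linear form $L_s\circ\kappa_r$ is invariant, so it vanishes on every non-trivial isotypic component of $I$. It vanishes on $I^G$ by Theorem~\ref{thm-munoz} and Proposition~\ref{prop-div}. Hence it vanishes on $I$. As $I$ is an ideal, $\bar\kappa_r(I)$ pairs to zero with $\bar\kappa_r(\bbB)=V_s$, and is therefore zero.

We obtain a surjection $\HF\to V_s$. By~\eqref{eq-leading}, the image of $\alpha-\alpha_r$ is nilpotent. So this map kills the other generalized eigenspaces of $\alpha$, and it gives an equivariant surjection of rings $H_r\to V_s$.

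The numbers $\alpha_r$ are distinct. Using Lemmas~\ref{lem-pos} and~\ref{lem-zero}, we get
\[
\dim\HF\geq\sum_r\dim H_r\geq\sum_r\dim V_{|r|}\geq\sum_r\dim H^\bullet(\Sym^{g-1-|r|}\Sigma).
\]
By Theorem~\ref{thm-munoz} and~\eqref{eq-count}, both ends equal $g\cdot4^{g-1}$. So equality holds throughout, and term by term. Thus $\HF=\prod_rH_r$, each map $H_r\to V_{|r|}$ is bijective, and so is each surjection in Lemma~\ref{lem-pos}. The same lemma identifies $V_{|r|}$ with $\SW_r$ for $r\neq0$.
\end{proof}

\end{document}
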